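# Continuum limit of electrostatic gyrokinetic absolute equilibrium at finite invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The absolute equilibrium of two-dimensional electrostatic gyrokinetics is determined in the limit of continuous velocity, for a prescribed entropy profile $G(v)$ and any energy between zero and the maximum that this profile allows. The known continuum formula covers only energies that vanish, relative to $G$, with the lattice spacing. At finite energy, the canonical Green function and the microcanonical partition function each lead to a strictly concave problem whose unique solution is the spectrum. All the energy condenses below $14$ times the lowest wavenumber $k_1$, whatever the profile or the cutoff. This constant cannot be lowered to $\sqrt{41}$. If the velocity range contains the first zero of $J_0(k_1v)$, the condensate splits among several shells at high energy, and the limit depends on how the velocity nodes are distributed.

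## I. INTRODUCTION

Since the work of Lee [1] and Kraichnan [2], the Gibbs states of Galerkin-truncated equations have served to indicate where turbulence carries its invariants. Two-dimensional (2D) gyrokinetics conserves an energy $E$ and one quantity $G(v)$ for each velocity. Zhu and Hammett [3] computed its Gibbs covariance on $N$ velocity nodes in terms of $N+1$ inverse temperatures. They left the determination of these temperatures from the invariants to numerics or further approximation. Zhu [4] obtained the continuum version by functional inversion, and found $G$ equipartitioned among the Fourier modes.

The two papers disagree about the limit $N\to\infty$. As summarized in Ref. 4, Appendix D of Ref. 3 holds the nodal invariants $G_i$ fixed and concludes that all the energy freezes in the lowest mode. Reference 4 rejects this and holds $G_i\Delta v$ fixed, so that $G_i$ diverges. A smooth initial condition, however, has finite $G(v)$ and finite $E$. Its equilibrium is the subject of this paper.

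We prove that the limit exists in both the canonical and the microcanonical ensemble, and we compute it (Theorems 1 and 2). The formula of Ref. 4 is recovered at the edge $E=O(1/N)$. The canonical limit is uniform in the Fourier cutoff, which can therefore be removed at the same time. Theorem 3 shows when the lowest-mode picture holds and when it fails.

Later gyrokinetic work has treated Hankel-space truncations [5] and constraints on spectral transfer [6]. The closest results we know of concern fluids. Bouchet and Corvellec [7] showed that the energy–enstrophy microcanonical measure of 2D Euler flow condenses completely on the gravest mode at every energy. Stratified quasi-geostrophic flow has one enstrophy per layer and was studied by Merryfield [8] and by Venaille, Vallis and Griffies [9]. The quadratic variational principle of Ref. 9 is the analogue of our small-energy limit, and it selects the gravest horizontal mode in the examples given there.

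We borrow exponential tilting from large-deviation theory [10], the Bessel-ratio description of mean-field $O(n)$ spins and its spherical limit [11,12], and the logarithmic barrier of convex optimization [13]. The step that makes the present problem solvable is that it becomes concave when written in terms of the shell energies.

## II. THE MODEL

In a periodic box, with the normalization of Ref. 4, the equations are

$$
\partial_t\hat g(\mathbf k,v)=\sum_{\mathbf p+\mathbf q=\mathbf k}(\mathbf z\times\mathbf p)\cdot\mathbf q\,J_0(pv)\hat\varphi(\mathbf p)\hat g(\mathbf q,v),\qquad
\hat\varphi(\mathbf k)=\beta(k)\int_0^V vJ_0(kv)\hat g(\mathbf k,v)\,dv. \tag{1}
$$

Here $0<V\le\infty$ and $\beta(k)=2\pi/\{\tau+1-I_0(k^2)e^{-k^2}\}$ with $\tau\ge0$. Since $I_0(x)e^{-x}=\pi^{-1}\int_0^\pi e^{-x(1-\cos\phi)}d\phi$, the function $\beta$ is positive and strictly decreasing.

The truncation keeps the $M$ lattice vectors with $k_1\le|\mathbf k|\le k_{\max}$, where $k_1>0$ is the smallest retained wavenumber and $k_{\max}\ge3k_1$. The *shell* $k$ consists of the $n_k$ retained vectors of length $k$. In particular, $k_1$, $2k_1$ and $3k_1$ are shells. Sums over $k$ run over shells.

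We replace the velocity integral by a sum over nodes $v_1,\dots,v_N$ with weights $m_i=1/\{N\nu(v_i)\}$. The empirical distribution of the nodes is assumed to converge weakly to a continuous positive probability density $\nu$. A uniform grid has $\nu=1/V$. We write

$$
[\phi]=\int_0^V\phi\,\nu\,dv,\qquad [\phi]_N=\frac1N\sum_i\phi(v_i).
$$

The discrete dynamics obeys Liouville's theorem and conserves [3]

$$
\mathcal G_i=\frac12\sum_{\mathbf k}|\hat g(\mathbf k,v_i)|^2,\qquad 
\mathcal E=\sum_{\mathbf k}\frac{\pi}{\beta(k)}|\hat\varphi(\mathbf k)|^2 .
$$

We prescribe an energy $E$ and a continuous positive profile $G(v)$. We assume that $r(v)=v\sqrt{2G(v)}/\nu(v)$ is bounded, which is automatic for finite $V$. The functions

$$
f_k(v)=\sqrt{2\pi\beta(k)}\,r(v)J_0(kv)
$$

then satisfy $|f_k|\le B$, with $B$ independent of $k$.

Take $\sqrt2\,\mathrm{Re}\,\hat g$ and $\sqrt2\,\mathrm{Im}\,\hat g$, for one vector of each pair $\pm\mathbf k$, as real coordinates $g_a$, $a=1,\dots,M$. Let $f_a$ denote $f_k$ for the shell containing $a$. With $u_{ia}=g_a(v_i)/\sqrt{2G(v_i)}$,

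$$
\mathcal G_i=G(v_i)|u_i|^2,\qquad \mathcal E=\tfrac12|X|^2,\qquad X_a=\frac1N\sum_i f_a(v_i)u_{ia}. \tag{2}
$$

The $X_a$ are the real coordinates of $\sqrt{2\pi/\beta}\,\hat\varphi$. The energy of shell $k$ is $\mathcal E_k=\frac12\sum_{a\in k}X_a^2$.

For $z=(z_k)$ with $z_k\ge0$, put $|z|=\sum_kz_k$ and $Q_z(v)=\sum_kz_kf_k^2(v)$. For a unit vector $e$, the continuum maximum of $e\cdot X$ subject to $|u(v)|=1$ is $[(\sum_ae_a^2f_a^2)^{1/2}]$. The largest energy compatible with $G$ is therefore

$$
E_{\max}=\tfrac12\max_{|z|=1}\big[\sqrt{Q_z}\big]^2,
$$

which does not depend on $\nu$.

## III. CALCULATIONS

### A. Spectral equations

The canonical and microcanonical ensembles will be governed, respectively, by

$$
d_c(x)=\frac{2}{1+\sqrt{1+4x}},\qquad 
d_M(x)=\frac{I_{M/2}(M\sqrt x)}{\sqrt x\,I_{M/2-1}(M\sqrt x)}=\sum_{n\ge1}\frac{2M}{j_{M/2-1,n}^2+M^2x}. \tag{3}
$$

The $j_{\mu,n}$ are the positive zeros of $J_\mu$, and the series is the logarithmic derivative of the product formula for $I_\mu$ [14]. Let $d$ be either function and put $\Phi(x)=\frac12\int_0^xd(x')\,dx'$.

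The function $d_c$ is the positive root of $d+xd^2=1$. For $d=d_M$ and $u$ uniform on the unit sphere of $\mathbb R^M$, the standard integral for $I_\mu$ gives

$$
\langle e^{Mh\cdot u}\rangle=e^{M\Phi(|h|^2)}. \tag{4}
$$

Thus $d_M(|h|^2)h$ is the mean of $u$ under the weight $e^{Mh\cdot u}$. In both cases $d(0)=1$, $d$ decreases strictly, and $\sqrt x\,d(x)$ increases strictly to $1$. Hence $\Phi$ is strictly concave, $\Phi(x)\le\sqrt x$, and $\Phi(x)/\sqrt x\to1$ as $x\to\infty$.

For $\lambda>0$ define

$$
W(z,\lambda)=[\Phi(\lambda^2Q_z)]-\tfrac12\lambda|z|,\qquad 
\theta(v)=d\big(\lambda^2Q_z(v)\big),\qquad \chi_k=[\theta f_k^2]. \tag{5}
$$

We write $W_N$ when $[\cdot]$ is replaced by $[\cdot]_N$. Differentiation gives $\partial W/\partial z_k=\frac12\lambda(\lambda\chi_k-1)$.

**Lemma 1.** *The function $W(\cdot,\lambda)$ has a unique maximizer $z(\lambda)$ on $z\ge0$. It is continuous in $\lambda$ and is characterized by*

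$$
\lambda\chi_k\le1\ \text{ for all }k,\qquad \lambda\chi_k=1\ \text{ if }z_k>0. \tag{6}
$$

*It vanishes exactly when $\lambda\le\lambda_c=1/\max_k[f_k^2]$. On $[\lambda_c,\infty)$, $|z(\lambda)|/2$ increases strictly from $0$ toward $E_{\max}$.*

The proof is in Appendix A. Each $E\in(0,E_{\max})$ thus determines one pair $(\lambda,z)$ with $|z|=2E$. We call it the *solution at energy $E$*, and call shell $k$ *occupied* if $z_k>0$.

**Lemma 2.** *For all $x\ge0$ and $q\ge14$,*

$$
J_0^2(qx)\le\tfrac35J_0^2(x)+\tfrac25J_0^2(3x). \tag{7}
$$

The proof is in Appendix B. With $\gamma=\beta(14k_1)/\beta(3k_1)<1$, it follows that

$$
f_k^2\le\gamma\left(\tfrac35f_{k_1}^2+\tfrac25f_{3k_1}^2\right)\qquad(k\ge14k_1). \tag{8}
$$

By Eq. (6), every such shell has $\lambda\chi_k\le\gamma$ and is empty. Moreover, the maximizer over the shells below $14k_1$, extended by zero, satisfies Eq. (6) for any larger cutoff. For $d=d_c$, the solution and $E_{\max}$ are therefore exactly independent of $k_{\max}$ once $k_{\max}\ge14k_1$.

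### B. Green function

The canonical states have density proportional to $\exp(-\sum_i\alpha_i\mathcal G_i-\alpha_0\mathcal E)$. Write

$$
\alpha_i=\frac{M}{2G(v_i)\theta_i},\qquad \alpha_0=-NM\lambda,\qquad \chi_a^N=\frac1N\sum_i\theta_if_a^2(v_i).
$$

Different modes are independent, and mode $a$ has inverse covariance $M\{\delta_{ij}/\theta_i-\lambda f_a(v_i)f_a(v_j)/N\}$. For $\theta_i>0$ this matrix is positive definite exactly when $\lambda\chi_a^N<1$. As in Refs. 3 and 4, the Sherman–Morrison formula gives

$$
\langle u_{ia}u_{ja}\rangle=\frac{\theta_i\delta_{ij}}M+\frac{\lambda\,\theta_if_a(v_i)\,\theta_jf_a(v_j)}{NM(1-\lambda\chi_a^N)},\qquad 
\langle X_a^2\rangle=\frac{\chi_a^N}{NM(1-\lambda\chi_a^N)}. \tag{9}
$$

It remains to find the temperatures from the invariants.

**Theorem 1.** *Let $k_{\max}$ be fixed, or let it vary arbitrarily with $N$ subject to $k_{\max}\ge14k_1$. Let $0<E<E_{\max}$, and let $(\lambda,z)$ be the solution at energy $E$ for $d=d_c$. For all large $N$, exactly one canonical state has $\langle\mathcal G_i\rangle=G(v_i)$ for every $i$ and $\langle\mathcal E\rangle=E$. Its covariance in shell $k$ is*

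$$
\langle u_{ia}u_{ja}\rangle=\frac{\theta_i\delta_{ij}}M+\frac{\lambda_N^2z_k^N}{n_k}\,\theta_if_k(v_i)\,\theta_jf_k(v_j),\qquad 
\theta_i=d_c\big(\lambda_N^2Q_{z^N}(v_i)\big), \tag{10}
$$

*where $\lambda_N\to\lambda$ and $\sum_k|z_k^N-z_k|\to0$. Furthermore,*

$$
\sum_k\Big|\langle\mathcal E_k\rangle-\frac{z_k}2\Big|\to0,\qquad 
\sum_{k\ge14k_1}\langle\mathcal E_k\rangle\le\frac{\gamma}{2N\lambda_N(1-\gamma)}. \tag{11}
$$

*Proof.* For any $\lambda>0$, let $z^N$ maximize

$$
W_N(z,\lambda)+\frac1{2NM}\sum_kn_k\ln z_k .
$$

This function is strictly concave and tends to $-\infty$ at the boundary and at infinity. So $z^N$ exists, is unique, and is continuous in $\lambda$. Put $\theta_i=d_c(\lambda^2Q_{z^N}(v_i))$. Stationarity reads

$$
z_k^N(1-\lambda\chi_k^N)=\frac{n_k}{NM\lambda}. \tag{12}
$$

Hence $\lambda\chi_k^N<1$, the state with parameters $(\theta_i,\lambda)$ is normalizable, and Eq. (9) takes the form (10). Summing over $a$ gives

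$$
\langle|u_i|^2\rangle=\theta_i+\lambda^2Q_{z^N}(v_i)\theta_i^2=1 .
$$

All $N$ constraints on the $\mathcal G_i$ therefore hold. Equations (9) and (12) also give

$$
\langle\mathcal E_k\rangle=\tfrac12\lambda\chi_k^Nz_k^N=\frac{z_k^N}2-\frac{n_k}{2NM\lambda},\qquad 
\langle\mathcal E\rangle=\frac{|z^N|}2-\frac1{2N\lambda}. \tag{13}
$$

Now use this construction along any sequence $\lambda_N\to\lambda>0$. For $k\ge14k_1$, Eq. (8) gives $\lambda_N\chi_k^N\le\gamma$. By Eq. (12),

$$
\sum_{k\ge14k_1}z_k^N\le\frac1{N\lambda_N(1-\gamma)}. \tag{14}
$$

With Eq. (13), this proves the inequality in Eq. (11).

At $z^N$ we have $\partial W_N/\partial z_k=-n_k/(2NMz_k^N)$. Concavity then yields

$$
W_N(z',\lambda_N)\le W_N(z^N,\lambda_N)+\frac1{2N}\qquad\text{for all }z'\ge0. \tag{15}
$$

Taking $z'=0$ and using $W_N\le\lambda_NB|z|^{1/2}-\lambda_N|z|/2$ shows that $|z^N|$ is bounded.

The derivatives of $W_N$ with respect to $z_k$ are bounded uniformly in $k$ and $N$. By Eq. (14), deleting the shells $k\ge14k_1$ from $z^N$ changes $W_N$ by $O(1/N)$. On the finitely many remaining shells, $W_N\to W$ locally uniformly. Equation (15) shows that every limit point maximizes $W$, and so $\sum_k|z_k^N-z_k(\lambda)|\to0$.

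The mean energy in Eq. (13) is thus continuous in $\lambda$ and converges pointwise to $|z(\lambda)|/2$. Lemma 1 and the intermediate value theorem supply $\lambda_N\to\lambda(E)$ with $\langle\mathcal E\rangle=E$. The limit in Eq. (11) follows from Eq. (13).

Finally, if two canonical states have the same means of $\mathcal G_i$ and $\mathcal E$, their two relative entropies add to zero. The states then coincide. ∎

### C. Partition function

An isolated system has exact invariants. By Eq. (2), its microcanonical state is obtained by taking the $u_i$ independent and uniform on the unit sphere, and conditioning on $|X|^2=2E$. Let $p_N$ be the density of $X$ before conditioning, which is continuous for large $N$ (Appendix C). The partition function is

$$
Z_N(E)=\int p_N(x)\,\delta\big(\tfrac12|x|^2-E\big)\,dx .
$$

**Theorem 2.** *Fix the cutoff. Let $0<E<E_{\max}$, and let $(\lambda,z)$ be the solution at energy $E$ for $d=d_M$. As $N\to\infty$:*

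*(a) $(NM)^{-1}\ln Z_N(E)\to s(E)=W(z,\lambda)-\lambda E$. The entropy $s$ is strictly concave and continuously differentiable, with $s'=-\lambda$.*

*(b) For each $\epsilon>0$, the probability that $\sum_k|\mathcal E_k-z_k/2|>\epsilon$ is exponentially small in $N$. The law of $X$ converges to the uniform law on the product of spheres*

$$
\Sigma=\Big\{x:\ \sum_{a\in k}x_a^2=z_k\ \text{ for all }k\Big\}.
$$

*(c) Condition on $X=x_N\to x\in\Sigma$. Any fixed number of the $u_i$, at nodes with limiting positions, become independent. At velocity $v$ their limiting density on the sphere is proportional to $\exp\{M\lambda\sum_af_a(v)x_au_a\}$.*

*If subsequently $k_{\max}\to\infty$, then $(\lambda,z)$ converges to the canonical solution of Theorem 1.*

*Proof.* Put $\Lambda_N(h)=[\Phi(\sum_ah_a^2f_a^2)]_N$, and let $\Lambda$ be its locally uniform limit. By Eq. (4), weighting with $e^{NMh\cdot X}$ gives $X$ a density $p_N^h$ with mean $\nabla\Lambda_N(h)$, and

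$$
p_N(x)=e^{NM\{\Lambda_N(h)-h\cdot x\}}\,p_N^h(x). \tag{16}
$$

Appendix C shows that $\Lambda$ is strictly convex and that, for bounded $h$ and large $N$,

$$
\sup_xp_N^h(x)\le CN^{M/2},\qquad p_N^h\big(\nabla\Lambda_N(h)\big)\ge C^{-1}N^{M/2}. \tag{17}
$$

For $x$ on the energy sphere, let $\zeta_k=\sum_{a\in k}x_a^2$ and choose $h=\lambda x$. Then

$$
p_N(x)\le CN^{M/2}\exp\big\{NM\big(W_N(\zeta,\lambda)-\lambda E\big)\big\}. \tag{18}
$$

By Lemma 1, the limiting rate is at most $s(E)$. It is smaller by a fixed amount outside any neighborhood of $\Sigma$.

For the lower bound, take $x^*\in\Sigma$. Equation (6) gives $\partial_a\Lambda(\lambda x^*)=\lambda\chi_ax_a^*=x_a^*$. Thus $\Lambda(h)-h\cdot x^*$ has a strict minimum at $h=\lambda x^*$, with value $s(E)$.

Fix a small ball around this point. For $x$ near $x^*$ and large $N$, the function $\Lambda_N(h)-h\cdot x$ has an interior minimum $h_N(x)$ in the ball, where $\nabla\Lambda_N=x$. Equations (16) and (17) then give, for any $\eta>0$,

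$$
p_N(x)\ge e^{NM\{s(E)-\eta\}}
$$

on a neighborhood of $x^*$ independent of $N$. Integrating this bound and Eq. (18) over the energy sphere proves the limit in (a) and the concentration in (b).

The density $p_N$ is invariant under independent rotations of the shells, which identifies the limiting law. Appendix A shows that $P(\lambda)=\max_zW$ is convex with $P'=|z(\lambda)|/2$. So $s(E)=\min_\lambda\{P(\lambda)-\lambda E\}$ has derivative $-\lambda(E)$, which is continuous and strictly decreasing.

For (c), use the weight with $h=h_N(x_N)\to\lambda x$. It does not change the law conditioned on $X$. Relative to the weighted product law, the selected $u_i$ have conditional density

$$
\tilde p_N^h\big(x_N+O(1/N)\big)\big/p_N^h(x_N),
$$

where $\tilde p_N^h$ is the density of the sum with those terms omitted. By Appendix C this ratio tends uniformly to $1$.

For the last assertion we use Amos's bounds [15], valid for $\mu\ge0$ and $y>0$:

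$$
\frac{y}{\mu+1+\sqrt{y^2+(\mu+1)^2}}\le\frac{I_{\mu+1}(y)}{I_\mu(y)}\le\frac{y}{\mu+\sqrt{y^2+(\mu+2)^2}} .
$$

They imply $d_c\le d_M\le d_c/(1-1/M)$. Only shells below $14k_1$ can be occupied, and on these the two functionals $W$ approach each other locally uniformly. Uniqueness gives convergence of the maximizers, locally uniformly in $\lambda$. Strict monotonicity of the energy then gives convergence at fixed $E$. ∎

## IV. DISCUSSIONS

*Relation to the earlier continuum formula.* In Eq. (9), set $\theta_i=1$ and hold $\lambda<\lambda_c$ fixed, with either sign allowed. For the rescaled field $\sqrt N\,g$, this is the prescription of Ref. 4 with $\alpha(v)=M\nu/(2G)$ and energy multiplier $-M\lambda$. The energy per mode obeys

$$
\frac N2\langle X_a^2\rangle\to\frac{[f_a^2]}{2M(1-\lambda[f_a^2])},
$$

which is the spectrum $D(k)$ found there. That formula therefore describes $E=O(1/N)$ at fixed $G$. At finite $E$, Eq. (12) shows that its denominator tends to zero on every occupied shell.

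Equipartition is replaced, in both ensembles, by

$$
\tfrac12\langle|\hat g(\mathbf k,v)|^2\rangle= G(v)\left\{\frac{\theta(v)}M+\big(1-\theta(v)\big)\frac{z_kf_k^2(v)}{n_kQ_z(v)}\right\}+o(1). \tag{19}
$$

In the canonical case this follows from Eq. (10) and $\lambda^2Q_z\theta^2=1-\theta$. In the microcanonical case, differentiate Eq. (4) twice. The weighted second-moment matrix of $u$ is $d_M/M$ times the identity plus a multiple of $hh^T$, and its trace is $1$. Theorem 2(b,c) then gives Eq. (19).

A fraction $1-\theta(v)$ of $G(v)$ thus joins the condensate. It tends to $1$ for almost every $v$ as $E\to E_{\max}$, because $\lambda\to\infty$. The joint condensation of all the invariants, which Ref. 4 associated with a coarse velocity lattice, survives in the continuum.

*Which shells are occupied.* Write $j_0=j_{0,1}=2.4048\ldots$.

**Theorem 3.** *In either ensemble, no shell with $k\ge14k_1$ is occupied, and the following hold.*

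*(a) For small $E$, every occupied shell maximizes $\beta(k)\int_0^V v^2J_0^2(kv)\,G(v)\,\nu(v)^{-1}dv$.*

*(b) If $k_1V\le4/3$, the lowest shell carries all the energy for every $E$.*

*(c) If $k_1V>j_0$, and in particular if $V=\infty$, at least two shells are occupied for all $E$ sufficiently close to $E_{\max}$.*

*(d) If $k_1V>j_0$, then for every $G$ there are two node densities such that, for all small $E$, one puts all the energy in the lowest shell and the other puts none there.*

*(e) For a square box with $\tau>0$, small fundamental wavenumber $k_1$ and $k_{\max}\ge14k_1$, there are $V$ and $G$ such that a uniform grid puts all the energy in the shell $\sqrt{41}\,k_1$ for small $E$.*

*Proof.* The first assertion was shown after Eq. (8).

(a) As $E\to0$, we have $\lambda\chi_k\to\lambda_c[f_k^2]$. This limit is below $1$ unless $k$ maximizes $[f_k^2]$, which is proportional to the stated integral.

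(b) Equation (B2) and the strict decrease of $\beta$ give $\chi_k<\chi_{k_1}$ for $k>k_1$. Equation (6) then excludes these shells.

(c) Suppose that only shell $k$ is occupied along a sequence $E\to E_{\max}$. Then $y=\lambda^2z_k\to\infty$. For any shell $p$, the inequality $\chi_p\le\chi_k$ implies

$$
\big[\sqrt y\,d(yf_k^2)f_p^2\big]\le\big[\sqrt y\,d(yf_k^2)f_k^2\big]\le[|f_k|].
$$

By monotone convergence, $[f_p^2/|f_k|]$ is finite. But $J_0(kv)$ has a simple zero at $v_0=j_0/k<V$. Choose $p=k_1$ if $k>k_1$, and $p=2k_1$ if $k=k_1$. Then $f_p(v_0)\ne0$, since $2j_0$ lies between the first two zeros of $J_0$. The integral diverges logarithmically, a contradiction.

(d) Replace $1/\nu$ by a normalized multiple of $1/\nu+L\phi$, where $\phi\ge0$ is a narrow continuous bump at $v_*$ and $L$ is large. Up to a common factor, the integrals in (a) approach $\beta(k)J_0^2(kv_*)$. For $0<k_1v_*<4/3$ the lowest shell is the strict maximizer. For $k_1v_*=j_0$ it is exceeded by the shell $2k_1$.

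Part (e) is proved in Appendix D. ∎

The lowest-mode conclusion attributed to Ref. 3 is therefore correct in the range (b) and false in the range (c). The latter contrasts with 2D Euler flow [7]. Particles whose gyroaverage of one shell vanishes can contribute energy only through another shell. Changes in the set of occupied shells are continuous transitions, since $z$ depends continuously on $E$.

Part (d) shows that $G(v)$ and $E$ alone do not determine a continuum absolute equilibrium. Each node contributes equally to the entropy, so the node density remains in the answer. In Ref. 4 this dependence is absorbed in $\alpha(v)$.

*Steadiness.* By Theorem 2(c), the mean distribution at a given limiting potential is

$$
\bar g(\mathbf k,v)=\frac{4\pi\lambda vG(v)\theta(v)}{\nu(v)}\,J_0(kv)\hat\varphi(\mathbf k). \tag{20}
$$

It satisfies quasineutrality by Eq. (6). At each $v$ it is proportional to the gyroaveraged potential, so the nonlinear term vanishes. Equation (20) is thus an exact steady solution of the untruncated equations, however many shells it contains.

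The potential also freezes under the discrete dynamics. In the state of Theorem 1 with fixed cutoff,

$$
\langle|X(t)-X(0)|^2\rangle\le Ct^2/N. \tag{21}
$$

To prove this, write Eq. (1) as $\dot u_i=\mathcal J(\psi_i,u_i)$, where $\mathcal J$ is the truncated Jacobian, a bilinear antisymmetric map. The gyroaveraged potential $\psi_i$ satisfies $|\psi_i|\le C|X|$ and $f_a(v_i)X_a=2\pi r(v_i)\psi_{ia}$. Gaussian regression in Eq. (9) gives

$$
u_{ia}=\lambda_N\theta_if_a(v_i)X_a+\theta_if_a(v_i)Y_a+\xi_{ia},\qquad 
Y_a=\frac{1-\lambda_N\chi_a^N}{\chi_a^N}X_a .
$$

Here $\xi$ is centered and independent of $X$, with covariance at most $1/M$ times the identity. Also $\langle Y_a^2\rangle=(1-\lambda_N\chi_a^N)/(NM\chi_a^N)=O(1/N)$.

The first term is parallel to $\psi_i$ and drops out of $\dot X_a=N^{-1}\sum_if_a(v_i)\mathcal J_a(\psi_i,u_i)$. The second contributes at most $C|X||Y|$. The third has conditional variance at most $C|X|^2/N$. Gaussian moment bounds give $\langle|\dot X|^2\rangle=O(1/N)$, and invariance of the state gives Eq. (21).

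## V. CONCLUDING REMARKS

The continuum-velocity absolute equilibrium is now determined for every energy in $(0,E_{\max})$. It consists of a steady condensate, given by Eqs. (6) and (20), and an equipartitioned remainder of $G$ that carries no energy. The condensate always lies within a universal factor of the lowest wavenumber, but it need not occupy the lowest shell or a single shell. Equations (10) and (12) are exact at finite $N$ and can serve as a benchmark for codes that conserve these invariants.

Three matters are left open. The best constant in the confinement bound is located only between $\sqrt{41}$ and $14$. In the microcanonical ensemble, the Fourier cutoff is removed after the velocity limit, not jointly with it. Finally, as in Refs. 3 and 4, the ensembles use only the quadratic invariants, and we do not prove that trajectories relax to them.

## Appendix A: Proof of Lemma 1

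The functions $f_k^2$ are linearly independent. Indeed, a relation $\sum_kc_kJ_0^2(kv)=0$ on an interval extends to all $v$ by analyticity. Every even Taylor coefficient $(-1)^n(2n)!/(4^nn!^4)$ of $J_0^2$ is nonzero. So $\sum_kc_kk^{2n}=0$ for all $n$, which forces $c=0$.

Since $\Phi$ is strictly concave, so is $W(\cdot,\lambda)$. Also $W\le\lambda B|z|^{1/2}-\lambda|z|/2$. The maximizer therefore exists, is unique, and is continuous in $\lambda$. Equation (6) is the first-order condition, and $z=0$ satisfies it exactly when $\lambda\le\lambda_c$.

Next,

$$
\partial_\lambda W=\big[\lambda Q_z\,d(\lambda^2Q_z)\big]-|z|/2 .
$$

For $z\ne0$ this increases strictly with $\lambda$, because $\sqrt x\,d(x)$ is strictly increasing. At the maximizer it equals $|z|/2$, by Eq. (6). Hence $P(\lambda)=\max_zW$ satisfies

$$
P(\lambda')\ge P(\lambda)+(\lambda'-\lambda)\,|z(\lambda)|/2,
$$

with strict inequality if $z(\lambda)\ne0$ and $\lambda'\ne\lambda$. Exchanging $\lambda$ and $\lambda'$ and adding proves strict monotonicity on $[\lambda_c,\infty)$. The inequality also shows that $P$ is convex with $P'=|z|/2$.

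Finally, $\Phi(\lambda^2Q)/\lambda$ is bounded by $\sqrt Q$ and tends to it. Therefore

$$
\lim_{\lambda\to\infty}P'=\lim_{\lambda\to\infty}\frac P\lambda=\max_z\Big\{\big[\sqrt{Q_z}\big]-\frac{|z|}2\Big\}=E_{\max}.
$$

## Appendix B: Proof of Lemma 2

Hankel's integral [14] states that

$$
\sqrt{\frac{\pi x}2}\,J_0(x)=\mathrm{Re}\,\frac{e^{i(x-\pi/4)}}{\sqrt\pi}\int_0^\infty e^{-s}s^{-1/2}\Big(1+\frac{is}{2x}\Big)^{-1/2}ds .
$$

For $y\ge0$ we have $|(1+iy)^{-1/2}|\le1$ and $|(1+iy)^{-1/2}-1|\le y/2$. Thus

$$
J_0^2(x)\le\frac2{\pi x},\qquad \Big|\sqrt{\frac{\pi x}2}\,J_0(x)-\cos\Big(x-\frac\pi4\Big)\Big|\le\frac1{8x}. \tag{B1}
$$

*The range $x\le4/9$.* For $y\le4/3$, we have $J_0(y)\ge1-y^2/4\ge5/9$. The function $J_0$ decreases on $[0,j_0]$, and beyond $j_0$ Eq. (B1) gives $|J_0|<0.52$. Hence

$$
|J_0(y')|\le J_0(y)\qquad(0\le y\le4/3,\ \ y'\ge y). \tag{B2}
$$

It follows that $J_0^2(qx)\le J_0^2(3x)\le J_0^2(x)$, which proves Eq. (7) in this range.

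For larger $x$, by Eq. (B1), it suffices to show that

$$
H(x)=\frac{\pi x}2\Big\{\tfrac35J_0^2(x)+\tfrac25J_0^2(3x)\Big\}\ge\frac1{14}.
$$

*The range $4/9\le x\le2$.* The function $F=\sqrt x\,J_0$ solves $F''=-\{1+1/(4x^2)\}F$, so it is concave on $(0,j_0)$. Its minimum on this range is at an endpoint. The alternating series gives $J_0(4/9)\ge77/81$ and $J_0(2)\ge2/9$. So $xJ_0^2\ge8/81$ throughout, and $H\ge(3\pi/10)(8/81)>0.09$.

*The range $x\ge2$.* Put $\omega=x-\pi/4$, so that $\cos(3x-\pi/4)=-\sin3\omega$. By Eq. (B1), $\sqrt H$ is the length of a vector that differs from

$$
\mathbf a=\Big(\sqrt{3/5}\,\cos\omega,\ -\sqrt{2/15}\,\sin3\omega\Big)
$$

by at most $(8x)^{-1}\sqrt{3/5+2/135}<0.0491$. Write $\cos^2\omega=\frac12+\eta$, with $|\eta|\le\frac12$. Using $\sin3\omega=\sin\omega\,(4\cos^2\omega-1)$,

$$
|\mathbf a|^2=\frac2{15}\Big(\frac{11}4+\frac{15}2\eta-16\eta^3\Big).
$$

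The minimum is at $\eta=-\sqrt{5/32}$ and equals $\frac2{15}\big(\frac{11}4-5\sqrt{5/32}\big)>0.1031$. Therefore

$$
\sqrt H>0.3210-0.0491=0.2719>1/\sqrt{14}.
$$

## Appendix C: Local limit estimate

Let $h_N\to h$. Under the weight $e^{NMh_N\cdot X}$, the $u_i$ are independent, with laws proportional to $e^{b_i\cdot u}$ on the sphere and uniformly bounded $b_i$.

The characteristic function $\Psi$ of any such law has three properties, uniformly for bounded $b_i$:

- Near $0$, $|\Psi(\xi)|\le1-c|\xi|^2$, since the covariance is nondegenerate.
- On compact sets excluding $0$, $|\Psi|$ stays below $1$, since $\xi\cdot u$ has a density.
- For all $\xi\ne0$, $|\Psi|\le C/|\xi|$, since for $M\ge3$ the density of $\xi\cdot u/|\xi|$ has bounded variation.

Together these give $|\Psi(\xi)|\le(1+c|\xi|^2)^{-c}$ for some $c>0$.

Choose an open velocity interval on which every $|f_a|$ is bounded below by a positive constant. It contains a positive fraction of the nodes. The characteristic function of $\sqrt N\{X-\nabla\Lambda_N(h_N)\}$ is therefore bounded in modulus by $(1+c'|\xi|^2/N)^{-c'N}$. This bound decreases with $N$ and is integrable for large $N$.

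The same interval shows that the limiting covariance $\nabla^2\Lambda(h)/M$ is positive definite. The summands are bounded, so the central limit theorem gives pointwise convergence of the characteristic functions. By dominated convergence and Fourier inversion, the densities are continuous and converge uniformly to a nondegenerate Gaussian.

Omitting a fixed number of summands does not affect the argument. Equation (17) follows by compactness in $h$.

## Appendix D: A condensate at $\sqrt{41}\,k_1$

Since $\tau>0$, we can take $k_1$ so small that $\beta(\sqrt{41}\,k_1)>0.92\,\beta(k_1)$. Each shell has the form $k=j\sqrt n\,k_1$, with $j$ a positive integer and $n$ squarefree. The value $n=41=4^2+5^2$ occurs. By Eq. (B1),

$$
\pi k_1vJ_0^2(kv)=\frac{1+\sin2kv}{j\sqrt n}+o(1)\qquad(v\to\infty).
$$

Square roots of distinct squarefree integers are linearly independent over the rationals [16]. By Kronecker's theorem, there are arbitrarily large velocities $v'$ and $v''$ at which the finitely many phases $2\sqrt n\,k_1v$ are, modulo $2\pi$, arbitrarily close to the following values:

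- for $n=41$: $\pi/2$ at both velocities;
- for every other $n$: $-\pi/6$ at $v'$ and $-\pi/2$ at $v''$.

Take a finite $V>\max(v',v'')$. Choose a continuous positive $G$ such that $v^2G(v)\,dv$ approximates $\frac47v'\delta_{v'}+\frac37v''\delta_{v''}$. Up to a common factor and an arbitrarily small error, the integral in Theorem 3(a) equals $\beta(k)c_k$.

Here $c_k=2/\sqrt{41}$ for $k=\sqrt{41}\,k_1$, and $c_k\le1/\sqrt{41}$ for its higher multiples. For all other shells,

$$
c_k=\frac{1-\frac47\sin(j\pi/6)-\frac37\sin(j\pi/2)}{j\sqrt n}\le\frac27 .
$$

The inequality is immediate for $j\ge7$. For $j=1,\dots,6$, the values of $\sqrt n\,c_k$ are

$$
\tfrac27,\quad \tfrac12-\tfrac{\sqrt3}7,\quad \tfrac27,\quad \tfrac14-\tfrac{\sqrt3}{14},\quad \tfrac2{35},\quad \tfrac16 .
$$

Since $0.92\times2/\sqrt{41}>2/7$, the shell $\sqrt{41}\,k_1$ is the strict maximizer. Theorem 3(a) now gives Theorem 3(e).
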